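\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\begin{document}

\title{How far the Taylor expansion of an $R$-matrix must be carried}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Taylor expansion of the Yang-Baxter equation gives a sequence of tests on the Hamiltonian density, and for diagonalizable chains the first test is known to imply all the others. We prove that in general no test of odd order follows from the preceding ones, and that in local dimension $N$ the expansion must be carried at least to order $2\lfloor N^2/4\rfloor-3$. We also construct Markov generators with positive rates which pass any prescribed number of tests but have no regular $R$-matrix, with or without the difference property.
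\end{abstract}

\section{The order-by-order tests}

Let $V=\mathbb C^N$. A regular $R$-matrix in braid form is a series
\begin{equation}\label{R}
R(u)=I+uH+\sum_{j\ge2}u^jR_j
\end{equation}
of operators on $V\otimes V$ for which the defect
\begin{equation}\label{YB}
\Delta_R(u,v)=R_{12}(u)R_{23}(u+v)R_{12}(v)-R_{23}(v)R_{12}(u+v)R_{23}(u)
\end{equation}
vanishes. Here $X_{12}=X\otimes I$ and $X_{23}=I\otimes X$. The matrix $H$ is the density of the Hamiltonian $\cH=\sum_{m=1}^{\ell}H_{m,m+1}$ of a periodic chain of $\ell$ sites. All series are formal, so our non-existence statements cover analytic solutions as well. The symbol $O_n$ denotes terms of total degree at least $n$.

We say that $H$ \emph{passes order $n$} if $\Delta_R=O_{n+1}$ for some series (\ref{R}). Let $\omega(H)$ be the first order that $H$ does not pass, with $\omega(H)=\infty$ if there is none. Let $\nu(N)$ be the largest finite value of $\omega$ on complex $N^2\times N^2$ matrices. Thus $\nu(N)$ is the order to which the expansion must be carried before a positive answer is certain.

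Order $3$ is the Reshetikhin condition \cite{KS}:
\begin{equation}\label{Resh}
[H_{12}+H_{23},[H_{12},H_{23}]]=K_{23}-K_{12}\quad\mbox{for some }K.
\end{equation}
It was used to find $R$-matrices in Refs.~\cite{Ken,MS}. Order $5$ gives the second integrability test \cite{B0}, and the expansion was developed through order $6$ in Ref.~\cite{B}. Even orders give no new conditions \cite{Z,SSI}.

It was long conjectured that (\ref{Resh}) implies all the higher tests (see \cite{GM,Z} and the history in \cite{SSI}). The classification in Ref.~\cite{LPR} confirmed this for $N=2$. Hokkyo \cite{Ho} proved that for Hermitian chains (\ref{Resh}) makes all the boost-generated charges commute. Sanatani, Shiraishi and Ishii \cite{SSI} then proved that (\ref{Resh}) implies the existence of an $R$-matrix whenever $\cH$ is diagonalizable for all large $\ell$.

The method of Ref.~\cite{B} makes no such assumption, and it is applied to non-Hermitian problems such as Lindblad equations \cite{LPP}. One might expect that in general (\ref{Resh}) only has to be supplemented by the second test, or by some other fixed number of tests. This is not so.

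\begin{theorem}\label{T1}
For every $N\ge4$ and every odd $n$ with $3\le n\le2\lfloor N^2/4\rfloor-3$ there is a rational $N^2\times N^2$ matrix $H$ with $\omega(H)=n$. For $N=3$ there is one with $\omega(H)=5$. In particular,
\[
\nu(N)\ge2\lfloor N^2/4\rfloor-3 .
\]
\end{theorem}

A density which fails a test might still describe an integrable chain. The \emph{equivalent} densities
\begin{equation}\label{equiv}
H'=H+G\otimes I-I\otimes G+\gamma I
\end{equation}
give the same $\cH$ up to a constant, and one of them might have an $R$-matrix. There might also be an $R$-matrix without the difference property. We exclude both possibilities at once.

Call any series $\cL(x)=I+xH'+O(x^2)$ on $V\otimes V$ a regular Lax operator with density $H'$. Its transfer matrix is
\begin{equation}\label{T}
\langle j_1\dots j_\ell|T(x)|i_1\dots i_\ell\rangle
=\sum_{k_1,\dots,k_\ell}\ \prod_{m=1}^{\ell}\langle j_m,k_{m+1}|\cL(x)|k_m,i_m\rangle,
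\end{equation}
where $k_{\ell+1}=k_1$. Then $T(0)=U$ is the cyclic shift, and $U^{-1}T'(0)=\sum_m H'_{m,m+1}$. Suppose that $R(x,x)=I$ and
\begin{equation}\label{YB2}
R_{12}(y,z)R_{23}(x,z)R_{12}(x,y)=R_{23}(x,y)R_{12}(x,z)R_{23}(y,z).
\end{equation}
By the standard argument, the transfer matrices of $\cL(x)=R(x,0)$ commute with one another, and hence with their Hamiltonian.

\begin{theorem}\label{T2}
For every odd $n\ge5$ and $N=(n+9)/2$ there is a real $N^2\times N^2$ matrix $H$ with the following properties.

{\rm(a)} $\omega(H)=n$.

{\rm(b)} For every $\ell\ge3$, no regular Lax operator with density equivalent to $H$ satisfies $[\cH,T(x)]=0$. Hence the chain does not come from any regular solution of (\ref{YB2}).

{\rm(c)} $H$ is diagonalizable with real eigenvalues. Its off-diagonal entries are positive, and its rows and columns sum to zero.
\end{theorem}

By (c), $\cH$ generates a Markov process in which every two-site transition has a positive rate. Part (c) also shows that the hypothesis of Ref.~\cite{SSI} cannot be replaced by diagonalizability of the density.

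The examples rest on a classical fact: a matrix function can commute with its derivative although its values do not commute with one another (see \cite{HMS} for the history). In the next section we turn this fact into an obstruction of any prescribed odd order. Sections 3 and 4 place the obstruction in spin chains. A different phenomenon, partial integrability of non-Hermitian chains with infinite-dimensional sites, was found in Ref.~\cite{SS}.

\section{The obstruction formulas}

Put $p_j=(u+v)^j-u^j-v^j$. The first lemma is a form of the usual uniqueness argument for the expansion (\ref{R}); compare \cite{B0,SSI}.

\begin{lemma}\label{L1}
Let a series (\ref{R}) satisfy $\Delta_R=p_n\Omega+O_{n+1}$. If the operator $\Omega_{123}+\Omega_{231}+\Omega_{312}$ on $V^{\otimes3}$ is nonzero, then $\omega(H)=n$.
\end{lemma}

Clearly $H$ passes order $n-1$. Suppose that another series $\tilde R$ with the same $H$ has $\Delta_{\tilde R}=O_{n+1}$. If $\tilde R=R+u^jX+O(u^{j+1})$ with $j\ge2$, then
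\begin{equation}\label{diff}
\Delta_{\tilde R}-\Delta_R=p_j\,(X_{23}-X_{12})+O_{j+1}.
\end{equation}
For $j<n$ this gives $X_{12}=X_{23}$, so $X$ is a scalar. We remove it by multiplying $\tilde R$ by $1-u^jX$, which only multiplies the defect by a scalar series. After finitely many steps we reach $j=n$, where (\ref{diff}) gives $\Omega=X_{12}-X_{23}$. The cyclic sum of such an operator is zero. This contradiction proves the lemma.

Eq.~(\ref{diff}) also shows that $\nu(N)$ is finite. A scalar factor makes every $R_j$ traceless, and each $R_j$ is then determined as a polynomial in the entries of $H$. So the densities passing order $n$ form an algebraic set. These sets decrease with $n$ and therefore stabilize.

Now let $s$ and $D$ be square matrices of the same size. Define
\[
s(t)=e^{tD}se^{-tD},\qquad \Phi(x,y)=e^{xD}e^{(x-y)(s-D)}e^{-yD},
\]
so that
\begin{equation}\label{Phi}
\Phi(x,y)\Phi(y,z)=\Phi(x,z),\qquad \partial_x\Phi(x,y)=s(x)\Phi(x,y).
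\end{equation}
With $a=s-D$, direct multiplication gives
\begin{equation}\label{C}
C(u,v):=[\Phi(0,-u),\Phi(v,0)]=e^{ua}e^{(u+v)D}e^{va}-e^{vD}e^{(u+v)a}e^{uD}.
\end{equation}

\begin{lemma}\label{L2}
If $[s,s(t)]=0$ identically, then $C=0$. If
\begin{equation}\label{Z}
[s,s(t)]=t^{n-2}Z+O(t^{n-1}),
\end{equation}
then
\begin{equation}\label{lead}
C(u,v)=\frac{p_n\,Z}{n(n-1)}+O_{n+1},\qquad
[s,\Phi(t,0)]=\frac{t^{n-1}Z}{n-1}+O(t^n).
\end{equation}
\end{lemma}

By (\ref{Phi}), $\Phi$ is the ordered exponential of $s(t)$, and its $j$-th term is a $j$-fold integral of a product of $j$ values of $s(t)$. We have
\[
[s(t),s(t')]=e^{tD}[s,s(t'-t)]e^{-tD},
\]
which proves the first statement. Under (\ref{Z}) this commutator equals $(t'-t)^{n-2}Z+O_{n-1}$. By the Leibniz rule, the commutator of the $j$-th term of $\Phi(0,-u)$ with the $k$-th term of $\Phi(v,0)$ is then $O_{j+k+n-2}$. Only $j=k=1$ contributes in degree $n$, and
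\[
\int_{-u}^0dt\int_0^vdt'\,(t'-t)^{n-2}=\frac{p_n}{n(n-1)}.
\]
In the same way, only the first-order term of $\Phi(t,0)$ contributes to the leading part of $[s,\Phi(t,0)]$. This proves the lemma.

We now solve (\ref{Z}) for every $n=2d+1$, $d\ge1$. Let $W$ have the basis $w_0,\dots,w_{d+1}$, with matrix units $E_{jk}$, and put
\begin{equation}\label{pair}
D=\sum_{k=0}^{d+1}kE_{kk},\qquad s=\sum_{k=2}^{d+1}\,(E_{k0}+c_kE_{1k}).
\end{equation}
Then $s(t)=\sum_{k\ge2}(e^{kt}E_{k0}+c_ke^{(1-k)t}E_{1k})$, and so
\[
[s,s(t)]=2e^{t/2}\sum_{k=2}^{d+1}c_k\sinh\bigl((k-\tfrac12)t\bigr)\,E_{10}.
\]
Choose the $c_k$ to satisfy
\[
\sum_{k=2}^{d+1}c_k\,(k-\tfrac12)^{2j-1}=\tfrac12(2d-1)!\,\delta_{jd},\qquad j=1,\dots,d.
\]
The numbers $(k-\frac12)^2$ are distinct and nonzero, so this Vandermonde system has a unique solution, which is rational and nonzero. With this choice, \emph{the pair (\ref{pair}) satisfies (\ref{Z}) with $Z=E_{10}$}. For example, $n=5$ gives $c_2=-1/2$ and $c_3=3/10$.

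For $n=5$ there is also a pair of size three:
\[
D=E_{10}+E_{21},\qquad s=E_{02}.
\]
The matrices $s_j=\ad_D^j s$ are
\[
s_1=E_{12}-E_{01},\qquad s_2=E_{00}-2E_{11}+E_{22},\qquad s_3=3(E_{10}-E_{21}).
\]
Hence $[s,s_1]=[s,s_2]=0$ and $[s,s_3]=-3(E_{01}+E_{12})$, so (\ref{Z}) holds with $Z=-\frac12(E_{01}+E_{12})$. Take
\[
H=D\otimes I+I\otimes(s-D),\qquad R(u)=e^{uH}.
\]
By (\ref{C}),
\[
\Delta_R=e^{(u+v)D}\otimes C(u,v)\otimes e^{(u+v)(s-D)}.
\]
Lemmas \ref{L1} and \ref{L2} apply with $\Omega=\frac1{20}\,I\otimes Z\otimes I$ and give $\omega(H)=5$. This is the case $N=3$ of Theorem \ref{T1}.

\section{The dimer chain}

To obtain an order quadratic in $N$ we spread the space $W$ over two neighbouring sites. Let $V=X\oplus Y$, where $X$ has the basis $\xi_0,\dots,\xi_{p-1}$ and $Y$ has the basis $\eta_0,\dots,\eta_{q-1}$, with $p=\lfloor N/2\rfloor$ and $q=N-p$. Define $G$ on $V$ by
\[
G\xi_i=i\,\xi_i,\qquad G\eta_j=pj\,\eta_j,
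\]
and write $G_m$ for $G$ acting on site $m$. The vectors $w_{i+pj}=\xi_i\otimes\eta_j$ form a basis of $X\otimes Y$, and $D=G_1+G_2$ acts on them by $Dw_k=kw_k$.

The assumption on $n=2d+1$ in Theorem \ref{T1} says that $d+2\le pq$. We may therefore define $s$ by (\ref{pair}) on $w_0,\dots,w_{d+1}$, and by zero on the other product basis vectors of $V\otimes V$. Condition (\ref{Z}) still holds with $Z=E_{10}$. The operator $\Phi$ preserves $X\otimes Y$ and is the identity on $X\otimes X$, $Y\otimes X$ and $Y\otimes Y$. Put
\begin{equation}\label{dimer}
H=s+G_1-G_2,\qquad R(u)=e^{uG_1}e^{u(s-D)}e^{uG_1}.
\end{equation}
This $R$ has the form (\ref{R}), and
\[
R(x-y)=e^{-yG_1-xG_2}\,\Phi(x,y)\,e^{xG_1+yG_2}.
\]
Substitute this expression into (\ref{YB}), using the pairs $(x,y)=(0,-u)$, $(v,-u)$ and $(v,0)$ for $R(u)$, $R(u+v)$ and $R(v)$. The inner exponentials cancel, leaving
\begin{align*}
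e^{-uG_1+vG_3}\,\Delta_R\,e^{-vG_1+uG_3}
={}&\Phi_{12}(0,-u)\Phi_{23}(v,-u)\Phi_{12}(v,0)\\
&-\Phi_{23}(v,0)\Phi_{12}(v,-u)\Phi_{23}(0,-u).
\end{align*}
The middle site cannot belong to both $X$ and $Y$, so there are three cases.

\begin{itemize}
\item On $X\otimes Y\otimes V$ we have $\Phi_{23}=I$. By (\ref{Phi}) the right side equals $C(u,v)\otimes I$.
\item On $V\otimes X\otimes Y$ we have $\Phi_{12}=I$. By (\ref{Phi}) the right side vanishes.
\item On the remaining summands every factor is the identity.
\end{itemize}

Lemma \ref{L2} now gives
\[
\Delta_R=\frac{p_n}{n(n-1)}\,E_{10}\otimes I+O_{n+1}.
\]
On $X\otimes Y\otimes Y$ the cyclic sum of $E_{10}\otimes I$ equals $E_{10}\otimes I\ne0$. By Lemma \ref{L1}, $\omega(H)=n$. This completes the proof of Theorem \ref{T1}.

The density (\ref{dimer}) is equivalent to $s$, and $e^{us}$ is an $R$-matrix because $s_{12}s_{23}=s_{23}s_{12}=0$. So here the failure belongs to the density and not to the Hamiltonian. In the next chain it cannot be repaired.

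\section{The chain without a Lax operator}

Take $W$, $D$ and $s$ from (\ref{pair}), and let $F=\sum_{k=0}^{d}E_{k+1,k}$. Put
\[
V=V_0\oplus V_1\oplus V_2\oplus V_*,\qquad \dim V_0=\dim V_1=\dim V_2=1,\qquad V_*=W.
\]
Then $N=d+5=(n+9)/2$. We call $0,1,2,*$ colours and denote the corresponding projectors by $\pi_c$. Define operators on $W$, extended by zero to $V$:
\[
a_0=D,\quad a_1=s-D,\quad a_2=F-D,\qquad b_0=b_2=0,\quad b_1=D.
\]
Choose sixteen real numbers $J_{cc'}$ which, together with $1$, are linearly independent over $\mathbb Q$. The density is
\begin{equation}\label{H}
H=\sum_{c,c'}J_{cc'}\,\pi_c\otimes\pi_{c'}+\sum_{c=0}^2(\pi_c\otimes a_c+b_c\otimes\pi_c).
\end{equation}
It preserves the colour of each site. On a site of colour $*$ with left neighbour $c$ and right neighbour $c'$, the Hamiltonian acts through $a_c+b_{c'}$, where $a_*=b_*=0$. Each of these matrices is triangular in a suitable ordering of the basis and has an integer diagonal. Each of $a_0,a_1,a_2$ has distinct eigenvalues.

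\medskip\noindent\textbf{The order of failure.}
Take $R(u)=e^{uH}$ and consider a summand of $V^{\otimes3}$ with fixed colours. Unless the colours are $(c,*,c')$ with $c,c'\ne*$, the operators $H_{12}$ and $H_{23}$ commute on it, and $\Delta_R=0$. The same is true if $b_{c'}=0$.

On $(c,*,1)$ the defect is, up to a scalar exponential, the function (\ref{C}) with $s$ replaced by $a_c+D$. For $c=0$ this matrix is $2D$. For $c=2$ it is $F$, and $e^{tD}Fe^{-tD}=e^tF$. In both cases the defect vanishes by Lemma \ref{L2}. The remaining case $c=1$ gives
\[
\Delta_R=\frac{p_n}{n(n-1)}\,\pi_1\otimes E_{10}\otimes\pi_1+O_{n+1}.
\]
The three cyclic shifts of this operator act on different colour summands, so their sum is nonzero. Lemma \ref{L1} proves (a).

\medskip\noindent\textbf{Reduction to Lax operators that preserve colours.}
To prove (b), fix $\ell\ge3$ and suppose that $[\cH,T(x)]=0$. The substitution
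\begin{equation}\label{gauge}
\cL(x)\ \to\ (I\otimes g(x))\,\cL(x)\,(g(x)^{-1}\otimes I)
\end{equation}
does not change (\ref{T}). Using $g=e^{xG}$ and the scalar factor $e^{-\gamma x}$, we may assume that the density of $\cL$ is $H$ itself.

On the subspace with a given cyclic word of colours, every eigenvalue of $\cH$ is an integer plus the sum of $J_{cc'}$ over the adjacent pairs of the word. By the choice of $J$, we obtain a selection rule:
\begin{quote}
an operator commuting with $\cH$ can connect two words only if they contain each ordered pair of adjacent colours equally often.
\end{quote}
In particular, the two words must contain each colour equally often.

Let $\cL^0$ be the part of $\cL$ that preserves both colours, and suppose that $\cL-\cL^0=x^j\delta+O(x^{j+1})$, where $j\ge2$. From (\ref{T}),
\[
U^{-1}T=U^{-1}T^0+x^j\sum_m\delta_{m,m+1}+O(x^{j+1}),
\]
where $T^0$ is built from $\cL^0$ and $U^{-1}T^0$ preserves every word. Since $U^{-1}T$ commutes with $\cH$, the sum $\sum_m\delta_{m,m+1}$ obeys the selection rule.

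Write $\delta=\delta^{\rm l}+\delta^{\rm r}+\delta^{\rm b}$, where the three parts change the left colour only, the right colour only, and both colours. The part of the sum that changes exactly the colours of sites $1$ and $2$ is $\delta^{\rm b}_{12}$. To keep the number of sites of each colour, it must exchange two different colours $c$ and $c'$. Give all the other sites a third colour. The adjacent pair $(c,c')$ then occurs before the exchange but not after it. Hence $\delta^{\rm b}=0$.

The part that changes exactly the colour of site $2$ is $\delta^{\rm r}_{12}+\delta^{\rm l}_{23}$, and it must vanish too. This forces $\delta^{\rm r}=I\otimes G$ and $\delta^{\rm l}=-G\otimes I$ for some one-site operator $G$. The substitution (\ref{gauge}) with $g=I-x^jG$ therefore removes $\delta$ without changing the lower orders. By induction on $j$, we may assume that $\cL$ preserves colours.

\medskip\noindent\textbf{The form of the transfer matrix.}
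For $c\ne*$, let $A_c(x)$ and $B_c(x)$ be the operators on $W$ by which $\cL(x)$ acts on $V_c\otimes W$ and on $W\otimes V_c$. On the word $(c,*,c',0,\dots,0)$, Eq.~(\ref{T}) shows that $U^{-1}T$ is an invertible scalar series times $M^{cc'}=B_{c'}A_c$. Consequently
\begin{equation}\label{M}
[M^{cc'},\,a_c+b_{c'}]=0,\qquad M^{c1}=\Gamma M^{c0},\qquad \Gamma:=B_1B_0^{-1}.
\end{equation}
Since $a_c$ has distinct eigenvalues, $M^{c0}$ is a polynomial in $a_c$ whose coefficients are series in $x$. We use (\ref{M}) for each of the three values of $c$.

For $c=0$, both $M^{00}$ and $M^{01}$ commute with $D$. Hence $\Gamma$ is diagonal. Its entries are
\[
\Gamma_k=1+(k+J_{*1}-J_{*0})x+O(x^2).
\]

For $c=2$, the matrix $M^{20}$ is a polynomial in $F-D$. If $f_k$ are its diagonal entries, then its $(k+1,k)$ entry is the divided difference $f_k-f_{k+1}$. The matrix $M^{21}=\Gamma M^{20}$ commutes with $F$, so it is constant along each diagonal. Thus both
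\[
\Gamma_kf_k\qquad\mbox{and}\qquad
\Gamma_{k+1}(f_k-f_{k+1})=\Gamma_kf_k\Bigl(\frac{\Gamma_{k+1}}{\Gamma_k}-1\Bigr)
\]
are independent of $k$. So is $\Gamma_{k+1}/\Gamma_k$, and therefore
\begin{equation}\label{Gamma}
\Gamma=\Gamma_0\,e^{\theta D},\qquad \theta=x+O(x^2).
\end{equation}

For $c=1$, the matrix $M^{10}$ is a polynomial in $s-D$. Hence the off-diagonal entries of $M^{11}=\Gamma M^{10}$ can occur only in the positions $(k,0)$, $(1,k)$ and $(1,0)$, where $k\ge2$. Let $m_k$ be its diagonal entries. The $(k,0)$ and $(1,k)$ entries of $[M^{11},s]=0$ read
\[
m_k-m_0=0,\qquad c_k(m_1-m_k)=0.
\]
Some $c_k$ is nonzero, so all the diagonal entries equal $m_0$. By (\ref{Gamma}), the polynomial that defines $M^{10}$ takes the value $m_0\Gamma_0^{-1}e^{-k\theta}$ at the eigenvalue $-k$ of $s-D$. These values determine $M^{10}=m_0\Gamma_0^{-1}e^{\theta(s-D)}$. It follows that
\[
M^{11}=m_0\,e^{\theta D}e^{\theta(s-D)}=m_0\,\Phi(\theta,0).
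\]
Since $m_0=1+O(x)$, the second formula in (\ref{lead}) gives
\[
[s,M^{11}]=\frac{x^{n-1}}{n-1}\,E_{10}+O(x^n)\ne0.
\]
This contradicts (\ref{M}) and proves (b).

\medskip\noindent\textbf{The stochastic form.}
Up to real scalars, the colour blocks of (\ref{H}) are $a_c$, $b_c$ and zero. So $H$ is diagonalizable with real eigenvalues. Let $e$ be the basis vector of $V_0$. Then $e\otimes e$ is both a left and a right eigenvector of $H$, with eigenvalue $J_{00}$. Choose a real orthogonal matrix $S$ with $Se=N^{-1/2}(1,\dots,1)^{\rm T}$, and replace $H$ by
\[
(S\otimes S)(H-J_{00}I)(S\otimes S)^{-1}.
\]
This does not affect (a) or (b). The rows and columns of the new matrix sum to zero. Each off-diagonal entry equals $J_{00}/N^2$ plus a number independent of $J_{00}$, so all of them are positive when $J_{00}$ is large enough. This proves (c) and completes the proof of Theorem \ref{T2}. Its smallest case is $n=5$, $N=7$.

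\medskip
The chain (\ref{H}) also shows how the hierarchy of Ref.~\cite{Ho} can break off. On the infinite chain put $\mathcal B=\sum_jjH_{j,j+1}$, $Q_2=\cH$ and $Q_{m+1}=[\mathcal B,Q_m]$. Fix a word of colours. On a site $j$ of colour $*$, the operator $Q_2$ acts through $\sigma=a_c+b_{c'}$, and $\mathcal B$ acts through $(j-1)\sigma+b_{c'}$. Hence $Q_{m+2}$ acts through $\ad_{b_{c'}}^m\sigma$ as long as the earlier charges commute with $\sigma$. These matrices always commute with $\sigma$ unless $c=c'=1$. In that case (\ref{Z}) shows that the first nonzero commutator occurs at $m=n-2$. Thus $Q_3,\dots,Q_{n-1}$ are conserved, but $Q_n$ is not.

The chains above conserve colours and have elementary spectra, so our results concern $R$-matrices and Lax operators rather than the difficulty of finding eigenvalues. We have not determined the exact growth of $\nu(N)$. For the stronger failure in Theorem \ref{T2}, our construction gives only an order linear in $N$.

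\end{document}
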